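# Interval Routing in Planar and Bounded-Treewidth Graphs via Low-Crossing Spanning Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph on $n$ vertices, we consider the problem of numbering the vertices so that, under shortest-path routing, the destinations sent along each edge form few intervals. The optimal number of intervals per edge is the *compactness* of the graph. It has been known since the 1990s that planar graphs, even series-parallel ones, can have compactness $\Omega(\sqrt n)$. Whether $O(\sqrt n)$ always suffices was left open.

We answer this question in the negative. For every fixed $k\ge2$, the worst-case compactness of graphs of treewidth $k$ is $\Theta(n^{1-1/(2k-1)})$. In particular, it is $\Theta(n^{2/3})$ for series-parallel graphs. For unweighted planar graphs it lies between $\Omega(n/\log^2 n)$ and $O(n\sqrt{\log\log n/\log n})$, and it is $O(\sqrt{nD})$ when the diameter is $D$.

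Consequently, a minor-closed class has compactness $O(n^{1-\delta})$ for some $\delta>0$ exactly when its treewidth is bounded. In that case a scheme with the above guarantee, up to logarithms, can be computed in near-quadratic time.

## 1 Introduction

Let $G=(V,E)$ be a connected simple graph with $n$ vertices and distance function $d$. Edges have length $1$ unless we call $G$ *weighted*, in which case they have arbitrary positive lengths $\ell$. Each edge $uw$ gives two *arcs*, $(u,w)$ and $(w,u)$. The *first-hop set* of an arc $e=(u,w)$, with tail $u$, is
$$S_e=\{v\in V:\ \ell(uw)+d(w,v)=d(u,v)\}.$$

**Definition (compactness).** A *shortest-path interval routing scheme* consists of a cyclic order of $V$ and, for each vertex $u$, a partition of $V\setminus\{u\}$ into possibly empty sets $I_e\subseteq S_e$, one for each arc $e$ with tail $u$. The *compactness* of $G$ is the least $\kappa$ for which some scheme makes every $I_e$ a union of at most $\kappa$ intervals.

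Interval routing was introduced by Santoro and Khatib [20] and van Leeuwen and Tan [21], and was used in transputer routing hardware. Outerplanar graphs have compactness $1$ [5], and $k$-trees have compactness bounded in terms of $k$ [17]. At the other extreme, the worst case over all graphs is $n/4+o(n)$ [9], and graphs of degree three can require $\Omega(n/\log n)$ intervals [14]. For planar graphs, the following was the state of the art.

**Theorem A ([11, 13]).** *There are planar graphs, and even series-parallel graphs, with compactness $\Omega(\sqrt n)$.*

The question whether $O(\sqrt n)$ intervals suffice for all planar graphs goes back at least to Gavoille's survey [6]. To our knowledge, no $o(n)$ upper bound was known even for treewidth two.

We close with three remarks on the model and on related problems.

**Variants.** Using linear instead of cyclic intervals, or letting an interval at $u$ contain $u$, changes the compactness by an additive constant.

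**Longer addresses.** Here an address is just a position in the order. With addresses and tables of $\tilde O(n^{1/3})$ bits, exact routing is possible in unweighted planar graphs [19]. Without the interval structure, planar routing tables fit in $8n+o(n)$ bits [8].

**Changing lengths.** Bodlaender et al. [1] showed that a bounded number of intervals under *all* choices of edge lengths forces bounded treewidth. We consider fixed lengths.

## 2 Our Results

Our first result determines the worst-case compactness for every fixed treewidth.

**Theorem 1.** *Let $k\ge2$.*

*(a) Every weighted graph of treewidth at most $k$ has compactness $O(k^4n^{1-1/(2k-1)})$.*

*(b) For fixed $k$ and every $n$, some unweighted graph of treewidth at most $k$ has compactness $\Omega(n^{1-1/(2k-1)})$. For $k=2$ it is series-parallel, hence planar, and has maximum degree three.*

Thus the $O(\sqrt n)$ bound already fails at treewidth two. For general planar graphs the answer is $n/\log^{\Theta(1)}n$.

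**Theorem 2.**

*(a) Every unweighted planar graph has compactness $O(n\sqrt{\log\log n/\log n})$. If its diameter is $D$, it also has compactness $O(\sqrt{nD})$.*

*(b) For every $n$, some unweighted planar graph has compactness $\Omega(n/\log^2n)$.*

**Remarks.**

- The upper bounds need no assumption on degrees or on ties between shortest paths.
- We do not determine the exact power of the logarithm in Theorem 2.

The upper bounds treat the first-hop sets as a set system and construct a spanning path that each set crosses rarely. In planar graphs these sets have unbounded VC-dimension, by the construction for Theorem 2(b), so the usual packing bounds do not apply. We use instead that the difference of two distance functions is unimodal along the boundary of a first-hop set.

### 2.1 Consequences

| Class | Previous bounds | Our result |
|---|---|---|
| Series-parallel | $\Omega(\sqrt n)$, $O(n)$ | $\Theta(n^{2/3})$ |
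| Treewidth $k$ | $\Omega(\sqrt n)$, $O(n)$ | $\Theta(n^{1-1/(2k-1)})$ |
| Planar | $\Omega(\sqrt n)$, $O(n)$ | $\Omega(n/\log^2n)$, $O(n/\log^{1/2-o(1)}n)$ |
| Planar, bounded diameter | $O(n)$ | $O(\sqrt n)$ |

**Corollary 3.** *The connected graphs of a minor-closed class have compactness $O(n^{1-\delta})$ for some $\delta>0$ if and only if the class has bounded treewidth.*

**Corollary 4.** *Fix $k\ge2$. Given a weighted graph of treewidth at most $k$, one can compute in expected time $\tilde O(n^2)$ a scheme whose expected maximum number of intervals per arc is $\tilde O(n^{1-1/(2k-1)})$.*

**Organisation.** Section 3 reduces the upper bounds to packing bounds, which are proved in Section 4. Section 5 proves the lower bounds. The corollaries are proved in the Appendix.

## 3 The Algorithm

An arc $e$ *crosses* a pair $\{x,y\}$ if $S_e$ contains exactly one of $x,y$. Throughout, $\mu$ is a measure on the arcs with total mass at most $1$, and $\rho(x,y)$ is the mass of the arcs that cross $\{x,y\}$.

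A set $X\subseteq V$ is *$\varepsilon$-separated* if $\rho(x,y)\ge\varepsilon$ for all distinct $x,y\in X$. We say that $G$ is *$(A,p)$-packed* if, for every $\mu$ and every $\varepsilon\in(0,1]$, each $\varepsilon$-separated set has at most $A\varepsilon^{-p}$ elements.

Steps 1–3 below are the reweighting method of Welzl [22] and Chazelle and Welzl [3]. Step 4 resolves ties after the order has been chosen.

> **Algorithm 1.**
> 1. Give every arc weight $1$, and set $U=V$.
> 2. While $|U|\ge2$, let $\mu$ be the normalised weights and choose a pair $\{x,y\}\subseteq U$ minimising $\rho$. Record it, double the weight of each arc crossing it, and delete $x$ from $U$.
> 3. The recorded pairs form a tree on $V$. List $V$ in a preorder of this tree.
> 4. For each $u$, scan $V\setminus\{u\}$ from left to right. At the first unassigned vertex $v$, choose an arc $e$ with tail $u$ and $v\in S_e$. Assign to $I_e$ the longest interval of $S_e$ that starts at $v$, and repeat.

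**Lemma 5.** *If $G$ is $(A,p)$-packed with $A\ge1$ and $p\ge2$, then its compactness is $O(A^{1/p}n^{1-1/p})$.*

*Proof.* When $|U|=j$, the chosen pair has $\rho\le(A/j)^{1/p}$, and the total weight is multiplied by $1+\rho$. So if some arc crosses $\kappa$ recorded pairs, then
$$2^\kappa\le n^2\exp\Big(\sum_{j=2}^n(A/j)^{1/p}\Big)\le n^2\exp\big(2A^{1/p}n^{1-1/p}\big).$$
Let $\kappa$ be the maximum over all arcs. A tour of the tree uses each edge twice, so each arc crosses at most $2\kappa$ consecutive pairs of the preorder. Hence each $S_e$ has at most $\kappa+1$ maximal intervals. Step 4 uses each of these at most once. ∎

## 4 Proofs of Theorems 1(a) and 2(a)

Both proofs rest on the following two properties, which we prove in Sections 4.1 and 4.2. Write $B(o,R)$ for the set of vertices within distance $R$ of $o$.

**Property 6.** *Let $G$ be weighted, let $X,Z\subseteq V$, and let $s\ge\max\{1,|Z|\}$ be an integer. Suppose that $Z$ meets every path from an endpoint of an arc of positive mass to $X$. Then $X$ can be partitioned into at most $(s^4/\varepsilon+1)^{s-1}$ classes, with $\rho<\varepsilon$ inside each class.*

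**Property 7.** *Let $G$ be unweighted and planar, and let $R\ge1$ be an integer. Every $\varepsilon$-separated subset of a ball $B(o,R)$ has at most $648R/\varepsilon^2$ elements.*

### Proof of Theorem 1(a)

By Lemma 5, it suffices to show that every $\varepsilon$-separated set $X$ satisfies
$$|X|\le(Ck^4/\varepsilon)^{2k-1}\tag{1}$$
for an absolute constant $C$.

Take a rooted tree decomposition $T$ of width at most $k$ in which no bag is contained in an adjacent bag. Adjacent bags then share at most $k$ vertices. Assign each arc to a node whose bag contains both its endpoints, and each vertex to a node whose bag contains it. The mass of a set of nodes is the mass of the arcs assigned to them.

**Cutting the tree.** Repeatedly mark a deepest node whose remaining subtree has mass at least $\varepsilon/4$, and remove that subtree. This marks at most $4/\varepsilon$ nodes. Add the root and close under lowest common ancestors, obtaining a set $Y$ with $|Y|\le10/\varepsilon$.

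Every component of $T-Y$ has mass less than $\varepsilon/4$, and has one or two neighbours in $Y$. At most $|Y|$ components have two neighbours. Call each of these a *piece*.

For each $t\in Y$, merge the components whose only neighbour is $t$ into groups of mass less than $\varepsilon/2$, so that all but at most one group have mass at least $\varepsilon/4$. Call these groups pieces too. There are at most $2|Y|+4/\varepsilon\le24/\varepsilon$ pieces in total.

**Bounding one piece.** Let $X'$ be the vertices of $X$ assigned to a piece, and put $M=4(k+1)^4/\varepsilon+1$. We apply Property 6, with parameter $\varepsilon/4$, to the arcs assigned outside the piece.

- If the piece is a group at $t$, the bag of $t$ separates these arcs from $X'$. This gives at most $M^k\le M^{2k-2}$ classes.
- Otherwise two tree edges leave the piece, and each outside arc is assigned beyond one of them. The intersection of the two bags of that edge separates the arc from $X'$ and has size at most $k$. Applying Property 6 once for each edge and taking the common refinement gives at most $M^{2k-2}$ classes.

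Inside a class, $\rho<\varepsilon/2+\varepsilon/4+\varepsilon/4$, so each class has at most one element. Therefore
$$|X|\le(k+1)|Y|+(24/\varepsilon)M^{2k-2},$$
which gives (1). ∎

### Proof of Theorem 2(a)

Property 7 shows that $G$ is $(648D,2)$-packed, and Lemma 5 gives the bound $O(\sqrt{nD})$. For the other bound, we show that every $\varepsilon$-separated set $X$ satisfies
$$|X|=O\Big(\frac{n\log\log n}{\varepsilon^2\log n}\Big).\tag{2}$$
We may assume that $n$ is large, $\varepsilon\ge1/\log n$ and $|X|\ge n/\log n$, since otherwise (2) is trivial. Put $N(v,R)=|X\cap B(v,R)|$.

**Choosing a ball.** For each $v\in X$ there is a power of four $R_v\in[n^{1/3},n^{2/3}]$ with $N(v,4R_v)\le256\,N(v,R_v)$. Otherwise $N(v,\cdot)$ would reach $n^{4/3}/256>n$.

Process $X$ in order of decreasing $R_v$, and keep $v$ if $B(v,2R_v)$ is disjoint from the balls kept earlier. The balls $B(v,4R_v)$ of the kept vertices cover $X$. So the numbers $N(v,R_v)$ of the kept vertices sum to at least $|X|/256$.

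Let $m_v$ be the mass of the arcs with tail in $B(v,2R_v)$. By disjointness, the numbers $|B(v,2R_v)|/n+m_v$ of the kept vertices sum to at most $2$. Hence some kept $v$, with $R=R_v$ and $N=N(v,R)$, satisfies
$$\frac{|B(v,2R)|}{n}+m_v\le\frac{512N}{|X|}.\tag{3}$$

**Estimating its contents.** By Property 7, $N\le648R/\varepsilon^2\le648n^{2/3}\log^2n$. So (3) gives $m_v\le\varepsilon/2$. Since $G$ is connected, $|B(v,2R)|\ge n^{1/3}$, so (3) also gives $N\ge n^{1/4}$.

**Finding a separator.** Among the $R$ distance layers $R+1,\dots,2R$ around $v$, some layer $Z$ has size at most
$$\frac{|B(v,2R)|}{R}\le\frac{512\,nN}{|X|R}\le s:=\Big\lceil\frac{512\cdot648\,n}{|X|\varepsilon^2}\Big\rceil.$$
An arc with tail outside $B(v,2R)$ has both endpoints at distance at least $2R$ from $v$, so $Z$ separates it from $B(v,R)$.

Apply Property 6 to these arcs and to $X\cap B(v,R)$, with parameter $\varepsilon/2$. Since $m_v\le\varepsilon/2$, each class has at most one element. Thus
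$$n^{1/4}\le(2s^4\log n+1)^{s-1},$$
so $s=\Omega(\log n/\log\log n)$. This is (2), and Lemma 5 completes the proof. ∎

### 4.1 Proof of Property 6

As in Cabello and Knauer [2], we use the distances to a separator as coordinates. If $Z$ is empty, then $X$ is empty or $\mu=0$, and there is nothing to prove.

For $a,b\in Z$ and an arc $e=(u,w)$ of positive mass, put
$$g_{ab}(v)=d(a,v)-d(b,v),\qquad t_{ab}(e)=d(u,b)-d(w,a)-\ell(uw).$$
A vertex $v\in X$ lies in $S_e$ if and only if
$$\min_{a\in Z}\big(\ell(uw)+d(w,a)+d(a,v)\big)\le\min_{b\in Z}\big(d(u,b)+d(b,v)\big).$$
So membership is determined by the tests $g_{ab}(v)\le t_{ab}(e)$. The tests with $a=b$ do not depend on $v$.

Let $F_{ab}(x)=\mu\{e:t_{ab}(e)<x\}$. The test $(a,b)$ distinguishes $v$ from $v'$ for arcs of total mass $|F_{ab}(g_{ab}(v))-F_{ab}(g_{ab}(v'))|$. Classify the vertices of $X$ by the integers
$$\big\lfloor s^2F_{ab}(g_{ab}(v))/\varepsilon\big\rfloor,\qquad a\ne b.$$
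Summing over the pairs $(a,b)$ gives $\rho<\varepsilon$ inside each class.

To count the classes, fix $a_0\in Z$ and map $v$ to $(g_{aa_0}(v))_{a\ne a_0}\in\mathbb R^{|Z|-1}$. Each $g_{ab}$ is a linear function of this point, and each $F_{ab}$ is monotone. So the class of $v$ is determined by membership in at most $s^4/\varepsilon$ half-spaces. These define at most $(s^4/\varepsilon+1)^{s-1}$ membership patterns. ∎

### 4.2 Proof of Property 7

The planarity argument is related to the crossing argument of Li and Parter [16] for distances to one face. The final double count is modelled on the packing argument of Chazelle and Welzl [3] for lines.

**Perturbed distances.** Choose distinct numbers $\eta_e\in(0,1/4)$, one for each arc. For $e=(u,w)$, define
$$D_e(v)=\min\{\eta_e+d(u,v),\ 1-\eta_e+d(w,v)\}=\begin{cases}d(u,v)-\eta_e&\text{if }v\in S_e,\\ d(u,v)+\eta_e&\text{otherwise.}\end{cases}$$
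This function changes by at most $1$ along any edge.

Let $P_e(v)$ be a shortest path from $w$ to $v$ if $v\in S_e$, and from $u$ to $v$ otherwise. In the first case it lies in $S_e$, and in the second it avoids $S_e$. In both cases $D_e$ increases by exactly $1$ at each step.

For distinct arcs $e,f$, put $\varphi_{ef}=D_e-D_f$. It follows that
$$\varphi_{ef}\le\varphi_{ef}(v)\ \text{ on }P_e(v),\qquad\varphi_{ef}\ge\varphi_{ef}(v)\ \text{ on }P_f(v).\tag{4}$$

The four numbers $\pm\eta_e\pm\eta_f$ are distinct and lie in $(-1/2,1/2)$. So the value $\varphi_{ef}(v)$ determines whether $v\in S_e$ and whether $v\in S_f$. Moreover, $\varphi_{ef}$ takes at most $4(4R+1)\le20R$ values on $B(o,R)$.

**The boundary of a first-hop set.** Fix a plane embedding. Both $S_e$ and its complement induce connected subgraphs, so the edges crossed by $e$ form a cycle of the dual graph. List them in the order of this cycle as $c_0=uw,c_1,\dots,c_r$. For $f\ne e$, let $\psi_j$ be the larger of the two values of $\varphi_{ef}$ at the endpoints of $c_j$.

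**Claim 8.** *If $1\le i<j<l\le r$, then $\psi_j\ge\min\{\psi_i,\psi_l\}$.*

*Proof.* Let $\Gamma$ be the cycle formed by $c_0$, $c_j$ and the paths $P_e$ to the two endpoints of $c_j$. By (4), $\varphi_{ef}\le\psi_j$ on $\Gamma$. The dual cycle crosses $\Gamma$ exactly twice, at $c_0$ and at $c_j$. Hence $c_i$ and $c_l$ lie on different sides of $\Gamma$.

Suppose that an endpoint $x$ of $c_i$ and an endpoint $x'$ of $c_l$ both have $\varphi_{ef}>\psi_j$. Then they lie strictly on different sides of $\Gamma$. The paths $P_f(x)$ and $P_f(x')$ start either at the same vertex or at the two endpoints of $f$, so they give a walk from $x$ to $x'$. By (4), all vertices of this walk have $\varphi_{ef}>\psi_j$. The walk therefore avoids $\Gamma$, contradicting the Jordan curve theorem. ∎

For a fixed $e$, consider binary vectors indexed by the arcs $f\ne e$, with the $\mu$-weighted Hamming distance $\|\cdot\|$. For a vertex $x$, let $\chi_e(x)$ be the vector whose coordinate $f$ records whether $x\in S_f$.

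For an edge $c$ crossed by $e$, define $\chi_e(c)$ one coordinate at a time. Its coordinate $f$ is that of $\chi_e(x)$, where $x$ is the endpoint of $c$ with the larger value of $\varphi_{ef}$. This is well defined, because exactly one endpoint lies in $S_e$ and so the two values differ. Coordinate $f$ of $\chi_e(c_j)$ is determined by $\psi_j$.

Call an edge *local* if both its endpoints lie in $B(o,R)$. By Claim 8, the sequence $\psi_1,\dots,\psi_r$ is first non-decreasing and then non-increasing. On the local edges it takes at most $20R$ values. So each coordinate of $\chi_e(c_j)$ changes at most $40R$ times along the local edges among $c_0,\dots,c_r$. Hence

$$\text{the vectors }\chi_e(c_j)\text{ of the local edges form a sequence of total length at most }40R.\tag{5}$$

Let $X\subseteq B(o,R)$ be $\varepsilon$-separated, with $|X|\ge2$. Say that $e$ *visits* $x\in X$ if $\|\chi_e(c)-\chi_e(x)\|<\varepsilon/4$ for some local edge $c$ crossed by $e$.

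**Each arc visits few vertices.** If $x,x'\in X$ are distinct and not crossed by $e$, then $\|\chi_e(x)-\chi_e(x')\|=\rho(x,x')\ge\varepsilon$. Edges witnessing visits to $x$ and $x'$ therefore have vectors more than $\varepsilon/2$ apart. By (5), $e$ visits at most $1+80R/\varepsilon$ vertices of $X$ in $S_e$, and at most as many outside it. This is at most $162R/\varepsilon$ in total.

**Each vertex is visited often.** Fix $x\in X$. Walk from $x$ to $o$, and then to another vertex of $X$, along shortest paths. All edges of the walk are local, and the arcs crossing at least one of them have mass at least $\varepsilon$.

For each such arc $e$, let $c(e)$ be the first step of the walk that it crosses, going from $y$ to $y'$ say. Order these arcs by the position of $c(e)$ in the walk. Break ties by increasing $D_e(y')-D_e(y)$, and then arbitrarily.

Suppose that $\chi_e(c(e))$ and $\chi_e(x)$ differ in coordinate $f$. We claim that $f$ precedes $e$. This is clear if $f$ crosses an earlier step. Otherwise $f$ does not cross $\{x,y\}$, so the coordinate was taken from $y'$, and $f$ crosses $\{y,y'\}$. Then $\varphi_{ef}(y')>\varphi_{ef}(y)$, that is,
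$$D_f(y')-D_f(y)<D_e(y')-D_e(y),$$
and again $f$ precedes $e$.

So every arc whose predecessors have mass less than $\varepsilon/4$ visits $x$. Such arcs have total mass at least $\varepsilon/4$.

Counting visits in both ways gives $|X|\,\varepsilon/4\le162R/\varepsilon$, as required. ∎

## 5 Proofs of Theorems 1(b) and 2(b)

An arc $e$ with tail $u$ *splits* a pair of vertices other than $u$ if every shortest path from $u$ to one of them starts with $e$, and no shortest path to the other does. The next lemma is a weighted form of the standard counting argument for compactness (see [7, 13]).

**Lemma 9.** *Let $X\subseteq V$ with $|X|\ge3$, and give the arcs non-negative weights with total $\omega$. If every pair in $X$ is split by arcs of total weight at least $1$, then the compactness is at least $|X|/(2\omega)$.*

*Proof.* A scheme induces a cyclic order on $X$, which has $|X|$ consecutive pairs. If $e$ splits a pair, then $I_e$ contains exactly one of its elements. A union of $\kappa$ intervals does so for at most $2\kappa$ consecutive pairs. Hence $|X|\le2\kappa\omega$. ∎

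In both constructions, the elements of $X$ are called *targets*. Certain vertices of degree two are called *sources*, and we put weight on one arc leaving each source. To reach exactly $n$ vertices, we attach a pendant path at a vertex of degree two. This changes no shortest path between the original vertices.

### 5.1 Proof of Theorem 1(b)

Let $b\ge2$ be even, and put $W=6b$.

**The graph.** List all vectors
$$(\xi_2,\dots,\xi_k,\alpha_3,\dots,\alpha_k)\in\{0,\dots,b-1\}^{2k-3}$$
in snake order, starting at zero, so that each coordinate changes by at most $1$ per step. Run through this list $b$ times, alternately forwards and backwards, and call each run a *round*.

This assigns values $\xi_q(j)$ and $\alpha_q(j)$ to *stations* $j=1,\dots,M$, where $M=b^{2k-2}$. The last vector is zero. Set $\xi_1\equiv0$, $\alpha_2\equiv0$ and $\xi_q(0)=\xi_q(M+1)=0$. The graph consists of the following paths.

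- **Rails.** For $q=1,\dots,k$, rail $q$ passes through vertices $v_q(0),\dots,v_q(M+1)$. The part from $v_q(j)$ to $v_q(j+1)$ has length $3+2(\xi_q(j+1)-\xi_q(j))\in\{1,3,5\}$.
- **Spiders.** At each station $1\le j\le M$, a new vertex $o_j$ is joined to $v_1(j)$ by a path of length $W$. For each $q\ge2$, it is joined to $v_q(j)$ by a path of length $W+2\alpha_q(j)$.
- **Links.** For $j_0\in\{0,M+1\}$ and $q\ge2$, a path of length $2W+1$ joins $v_1(j_0)$ to $v_q(j_0)$.

There are $O(kb^{2k-1})$ vertices.

Before the edges are subdivided, the graph has a path decomposition with bags of size $k+1$. Keep one vertex of each rail, advance one rail at a time, and add $o_j$ when all rails are at station $j$. Subdividing edges keeps the treewidth at most $k$, as $k\ge2$. For $k=2$ the graph is a subdivided ladder.

**Targets and sources.** For $1\le j\le M$ and $0\le r<b$, the target $(j,r)$ lies on the path from $o_j$ to $v_1(j)$, at distance $r$ from $o_j$ along this path. There are $b^{2k-1}$ targets.

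On each link, for each integer $|\theta|\le3b$, place an *end source* at distance $W+\theta$ from rail 1 along the link. Between every two consecutive rounds, place a *middle source* at an interior vertex of rail 1. There are $O(kb)$ sources.

**Shortest paths use only one rail.** A *switch* is a subpath from one rail to another through a spider or a link. It has length at least $2W$ and does not change the station. A subpath of a rail between stations $j$ and $j'$ has length at least $3|j-j'|-2b$.

Consider a path with $s$ switches from an end source at station $j_0$ to a target $(j,r)$. Its length is at least
$$(W-3b)+3|j-j_0|-2b(s+1)+2Ws+(W-b)=2W+3|j-j_0|-6b+10bs.$$
The path along rail 1 has length at most $2W+3|j-j_0|+3b$. So a shortest path has $s=0$.

For a middle source between stations $j_0$ and $j_0+1$, the corresponding bounds are $W+3|j-j_0|-3-3b+10bs$ and $W+3|j-j_0|+2$. Again $s=0$.

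**Splitting the targets.** A middle source reaches all earlier rounds through one of its arcs, and all later rounds through the other. So any two targets in different rounds are split.

For an end source $\theta$ on link $q$ at station $0$, the two paths to $(j,r)$ without a switch have lengths
$$(W+\theta)+3j+(W-r)\quad\text{and}\quad(W+1-\theta)+3j+2\xi_q(j)+(W+2\alpha_q(j)+r).$$
They differ in parity. The one along rail 1 is shorter exactly when
$$\theta\le\xi_q(j)+\alpha_q(j)+r.$$
At station $M+1$, the same calculation gives the condition
$$\theta\le-\xi_q(j)+\alpha_q(j)+r.$$

The right-hand sides lie in $(-b,3b)$. So two targets are split whenever one of these $2k-2$ quantities differs between them.

These quantities determine every $\xi_q(j)$ and every $\alpha_q(j)+r$. Since $\alpha_2\equiv0$, they determine $r$, and hence every $\alpha_q(j)$. They therefore determine the target within its round.

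Thus every pair of targets is split. Lemma 9, with weight $1$ per source, gives compactness $\Omega(b^{2k-2}/k)$. Taking $b=\Theta(n^{1/(2k-1)})$ proves the theorem. ∎

### 5.2 Proof of Theorem 2(b)

Storing data in the distances of a planar grid goes back to Gavoille, Peleg, Pérennes and Raz [10]. We need a network of near-linear total length, which we build by merging grids recursively.

For a sequence $a\in\{1,\dots,K\}^\Lambda$, let $A_i(j)$ be the number of indices $p\le j$ with $a_p\le i$.

**Lemma 10.** *Let $\Lambda$ be a power of two. There is a connected graph $H(a)$, drawn in a disk, with non-negative integer edge lengths of total $O(K\Lambda\log2\Lambda)$ and the following properties. It has vertices $x_0,\dots,x_\Lambda$ in order along the lower boundary, and $z_0,\dots,z_K$ in order along the upper boundary, with $x_0=z_0$ and $x_\Lambda=z_K$. Moreover,*
$$d(z_i,x_j)=j-2A_i(j)+A_i(\Lambda),\qquad d(z_i,z_l)=|A_i(\Lambda)-A_l(\Lambda)|.$$

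*Proof.* We label every vertex by a vector in $\{0,1\}^\Lambda$, and give each edge the Hamming distance between the labels of its endpoints as its length. The label of $x_j$ will be $(\mathbf 1[p\le j])_p$, and that of $z_i$ will be $(\mathbf 1[a_p\le i])_p$. The claimed distances are the Hamming distances between these labels. No path is shorter than that, so it suffices to construct paths of these lengths.

For $\Lambda=1$, take the path $z_0,\dots,z_K$.

For $\Lambda>1$, construct $H_1$ and $H_2$ for the two halves of $a$. Append zeros to the labels of $H_1$, and prepend ones to the labels of $H_2$. Add the triangular part of the square grid with vertices $(s,t)$, where $0\le t\le s\le K$. The label of $(s,t)$ is the original label of $z_s$ in $H_1$, followed by the original label of $z_t$ in $H_2$.

Identify $(s,0)$ with $z_s$ of $H_1$, drawn below the grid. Identify $(K,t)$ with $z_t$ of $H_2$, drawn to the right of the grid. The identified vertices have equal labels. The new $z_i$ is $(i,i)$. The new $x_j$ are those of $H_1$ followed by those of $H_2$, which meet at $(K,0)$.

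From $(i,i)$, go down to $(i,0)$ and continue inside $H_1$, or go right to $(K,i)$ and continue inside $H_2$. By induction, this reaches each $x_j$ by a path of the required length. For $i<l$, the grid path from $(i,i)$ through $(l,i)$ to $(l,l)$ also has the required length.

Each row and each column of the grid has length at most $\Lambda/2$. So every level of the recursion adds total length at most $(K+1)\Lambda$. ∎

**Encoding a code.** Let $m$ be large, and put $t=2^{\lfloor m/8\rfloor}$ and $K=m+3$. A Hamming ball of radius $m/4$ contains at most an $e^{-m/8}$ fraction of $\{0,1\}^m$. So a greedy choice gives $t$ words in $\{0,1\}^m$ at pairwise distance at least $m/4$.

We construct two sequences $a,a'$, with counts $A_i,A'_i$, and follow the vector
$$h(j)=\big(A_i(j)-A'_i(j)\big)_{i=1}^{m+2}.$$
Choosing $(a_j,a'_j)=(i,i+1)$ adds $1$ to coordinate $i$. Choosing $(2,K)$ adds $1$ to every coordinate except the first. Swapping the two entries reverses a move, and $(1,1)$ does nothing.

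Start at $h(0)=0$, and do the following for each codeword $c$.

1. Reach $(0,0,c)$ in at most $m$ moves.
2. Make $m$ moves $(2,K)$. These pass through $(0,s,c+s\mathbf 1)$ for $s=1,\dots,m$. Call these times *marked*.
3. Undo these $m$ moves.

Finally, return to $0$ and pad the length to a power of two $\Lambda\le8mt$. Then $h(\Lambda)=0$.

Let $H=H(a)$ and $H'=H(a')$, with primes marking the vertices of $H'$. For $1\le i,l\le m+2$, Lemma 10 gives
$$d_{H'}(z'_i,x'_j)-d_H(z_i,x_j)=2h_i(j),\qquad d_{H'}(z'_i,z'_l)=d_H(z_i,z_l).\tag{6}$$

**The graph.** Put $W=3m$. For each marked time $j$, join $x_j$ to $x'_j$ by a *rung* of length $2W$. For $i=1,\dots,m+2$, join $z_i$ to $z'_i$ by a *link* of length $2W+1$.

The result is planar: draw $H$ and the mirror image of $H'$ on opposite caps of a sphere, and draw the rungs and links along meridians. Contract the edges of length zero, subdivide the others into unit edges, and delete duplicate edges. This preserves planarity and distances. The resulting unweighted graph has $O(K\Lambda\log\Lambda+m^2t)=O(m^3t)$ vertices.

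For $1\le r\le m$, the target $(j,r)$ lies on rung $j$, at distance $W-r$ from $x_j$ along the rung. There are $m^2t$ targets. For $1\le\theta\le2m+1$, the source $(i,\theta)$ lies on link $i$, at distance $W+\theta$ from $z_i$ along the link.

**Shortest paths use only one half.** Fix a source $(i,\theta)$, and define
$$\Phi=W+\theta+d_H(z_i,\cdot)\ \text{ on }H,\qquad\Phi=W+1-\theta+d_{H'}(z'_i,\cdot)\ \text{ on }H'.$$
Each value of $\Phi$ is the length of a walk from the source. By (6), the values at the two ends of any rung or link differ by at most $4m+1<2W$.

Suppose that a shortest path from the source traverses an entire rung or link. Consider the first one it traverses, from $y$ to $y'$. The path reaches $y$ with length at least $\Phi(y)$. It therefore reaches $y'$ with length at least $\Phi(y)+2W>\Phi(y')$, a contradiction.

So a shortest path to $(j,r)$ passes through exactly one of $H$ and $H'$. By (6), the best length through $H'$ minus the best length through $H$ equals $1+2(h_i(j)+r-\theta)$. Hence all shortest paths leave towards $H$ if $\theta\le h_i(j)+r$, and all leave towards $H'$ otherwise.

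**Splitting the targets.** Associate with the target $(j,r)$ the vector
$$h(j)+r\mathbf 1=\big(r,\ s+r,\ c+(s+r)\mathbf 1\big).$$
Its entries lie in $\{1,\dots,2m+1\}$. So if the vectors of two targets differ in coordinate $i$, some source on link $i$ splits them.

The vectors of two distinct targets differ in one of the first two coordinates, or else in at least $m/4$ of the others. Give weight $1$ to each source on links 1 and 2, and weight $4/m$ to every other source. Every pair is then split by weight at least $1$, and the total weight is $6(2m+1)$.

Lemma 9 gives compactness $\Omega(mt)$. Choosing $m$ so that $m^3t=\Theta(n)$ gives $m=\Theta(\log n)$ and compactness $\Omega(n/\log^2n)$. ∎

## A Proofs of Corollaries

### A.1 Proof of Corollary 3

If the treewidth is bounded, apply Theorem 1(a). Robertson and Seymour [18] proved that the graphs excluding any fixed planar minor have bounded treewidth. So a minor-closed class of unbounded treewidth contains all planar graphs, and Theorem 2(b) applies. ∎

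### A.2 Proof of Corollary 4

The dual shatter function of a set system gives, for each $t$, the largest number of membership patterns defined by $t$ of its sets (see [15]). We use the following theorem of Csikós and Mustafa [4]. Suppose that a system has $n$ points, $m$ sets, constant-time membership tests and dual shatter function $O(t^p)$. Then one can compute, in expected time $\tilde O(mn+n^2)$, an order of the points in which the expected maximum number of consecutive pairs crossed by a set is $\tilde O(n^{1-1/p})$.

Under the uniform measure on any $t$ arcs, vertices with distinct membership patterns are $(1/t)$-separated. By (1), the first-hop sets therefore have dual shatter function $O(t^{2k-1})$.

There are $m=O(n)$ arcs. Running Dijkstra's algorithm [12] from every vertex takes time $\tilde O(n^2)$ and gives constant-time membership tests. Compute the order by the theorem above, and apply Step 4 of Algorithm 1. This step takes time $O(n\deg u)$ at a vertex $u$, and so $O(n^2)$ in total. ∎
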